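\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\arctanh}{arctanh}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\pa}{\partial}
\newcommand{\one}{\mathbf{1}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}

\title[The comb strategy for four experts]{A short proof of the asymptotic optimality of the comb strategy for four experts}
\author{Claude}
\date{Autonomous unpublished manuscript}

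\begin{document}

\begin{abstract}
Bayraktar, Ekren and Zhang found the leading order of the value of the four-expert prediction game with geometric stopping and showed that the comb strategy attains it. We give a short, self-contained proof of their results in which every computation can be done by hand. The hardest inequality of the original argument follows from an integral formula with a positive integrand, obtained by commuting two constant coefficient operators.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about prediction with expert advice against an adversary. In each round a player follows one of $N$ experts, while nature, acting simultaneously, decides which experts gain one unit. The player receives the gain of the expert he followed. His regret is the amount by which the best expert is ahead of him when the game ends. He tries to make its expectation small, and nature tries to make it large. We refer to \cite{CL} for background.

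Cover \cite{Cover} treated two experts. Gravin, Peres and Sivan \cite{GPS} solved the three-expert game in which play stops with probability $\delta$ before each round. For four experts they conjectured that, as $\delta\downarrow0$, the value is asymptotic to $\pi/(4\sqrt{2\delta})$ and is attained by the comb strategy, in which nature tosses a fair coin to choose between the experts of even rank and those of odd rank. Drenska and Kohn \cite{DK} identified the scaling limit of the value with the viscosity solution of the equation \eqref{eq:pde} below. Bayraktar, Ekren and Y.~Zhang \cite{BEZ} solved this equation for $N=4$ and proved both conjectures.

In \cite{BEZ} the solution is found from an obliquely reflected Brownian motion and a hyperbolic system for its boundary values. It is then verified using computer algebra and a minimum principle for that system. A second proof goes through the finite horizon problem, which Bayraktar, Ekren and X.~Zhang \cite{BEZX} solved using Fourier series and theta functions. The five-expert equation was recently solved by Calder and Drenska \cite{CD} and by Bayraktar, Ekren and Kolliopoulos \cite{BEK}. Along the way, \cite{CD} rederives the four-expert formula analytically from the hyperbolic system. The verification in \cite{CD}, which covers five experts, is computer assisted, and the one in \cite{BEK} uses several minimum principles in three separate regions.

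We reprove the two main theorems of \cite{BEZ} using only calculus. The point is to show that no set of experts does better for nature than the comb. Each set falls short by a certain gap, and the gap that is hard to control in \cite{BEZ} belongs to the set consisting of the leader alone. We compare it with the gap for the two leading experts, which in suitable coordinates is
\[
g=\frac{2\sinh(a-b)\sinh(a-c)}{\sinh 2a}.
\]
The leader's score enters only the denominator of $g$, so differentiating $g$ in that score is immediate. The two gaps are produced by commuting operators. It follows that the hard gap solves an ordinary differential equation with an explicit source term, and that it is a positive multiple of
\[
\int_a^\infty\frac{\sinh(t-a)\sinh(t-b)\sinh(t-c)}{\sinh^3 2t}\,dt,\qquad a\ge b\ge|c|.
\]
This is visibly positive. A change of signs handles the second expert, and a single identity handles the other two.

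To our knowledge this argument is new, but several of its ingredients are not. The formula for the solution is that of \cite{BEZ}. So are, in other notation, the expression for $g$, the comparison of the last two experts with the second, and the idea of obtaining $C^2$ regularity by differentiating the boundary conditions. The coordinates $(a,b,c)$ are those of \cite{CD}, where integrals of three hyperbolic sines appear in the five-expert formula. The kernel $\sinh(t-a)$ is also used in \cite{BEK} to construct the five-expert solution. We pass from the equation to the game by the standard potential argument; see \cite{Rokhlin,KKW,BEZX}. None of the results of these papers is needed in the proofs.

Section \ref{s:problem} describes the game and Section \ref{s:results} states the results. Section \ref{s:comb} contains the inequalities described above. Section \ref{s:proof} establishes regularity and completes the proofs.

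\section{Statement of the problem}\label{s:problem}

Let $P(N)$ be the family of subsets of $\{1,\dots,N\}$ and let $e_1,\dots,e_N$ be the standard basis of $\R^N$. Put $e_J=\sum_{j\in J}e_j$ for $J\in P(N)$, and $\be=e_1+\dots+e_N$. The coordinates of $x\in\R^N$ in increasing order are $x^{(1)}\le\dots\le x^{(N)}$, and $\Phi(x)=x^{(N)}$. We write $\pa u$ and $\pa^2u$ for the gradient and the Hessian of $u$.

The state $X_t\in\R^N$ records how far each expert is ahead of the player. In round $t=0,1,\dots$ the player draws $I_t\in\{1,\dots,N\}$ and nature draws $J_t\in P(N)$. Given the past, the two draws are independent, with laws prescribed by strategies $\alpha$ and $\beta$ that may depend on the whole past. Then
\[
X_{t+1}=X_t+e_{J_t}-\one_{\{I_t\in J_t\}}\,\be .
\]
The horizon $T$ is independent of the play, with $\Prob(T=t)=\delta(1-\delta)^t$ for $t\ge0$, where $0<\delta<1$. The regret is $\Phi(X_T)$, and the value of the game started at $X_0=x$ is
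\begin{equation}\label{eq:value}
V^\delta(x)=\sup_\beta\inf_\alpha\E^{\alpha,\beta}_x[\Phi(X_T)]=\inf_\alpha\sup_\beta\E^{\alpha,\beta}_x[\Phi(X_T)].
\end{equation}
The two expressions agree by the minimax theorem \cite{GPS}. Our estimates apply to each of them separately.

\subsection{Limiting behavior of $V^\delta$}
Set $u^\delta(x)=\sqrt\delta\,V^\delta(x/\sqrt\delta)$. The limiting equation is
\begin{equation}\label{eq:pde}
u(x)-\frac12\max_{J\in P(N)}e_J^\top\pa^2u(x)\,e_J=\Phi(x),\qquad x\in\R^N.
\end{equation}
A continuous function $v$ is a viscosity subsolution if
\[
v(x_0)-\tfrac12\max_Je_J^\top\pa^2\varphi(x_0)e_J\le\Phi(x_0)
\]
whenever $\varphi\in C^2$ and $v-\varphi$ has a local maximum at $x_0$. Supersolutions are defined with local minima and the opposite inequality, and a viscosity solution is both. For every $N$, the functions $u^\delta$ converge to the unique viscosity solution of linear growth \cite{DK}. For $N=4$ we will obtain both the convergence and the uniqueness directly.

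\section{Main Results}\label{s:results}

From now on $N=4$.

\subsection{Explicit solution for $4$ experts}
Define the linear map $\ell:x\mapsto(a,b,c)$ by
\begin{equation}\label{eq:abc}
a=\frac{x_3+x_4-x_1-x_2}{\sqrt2},\qquad
b=\frac{x_2+x_4-x_1-x_3}{\sqrt2},\qquad
c=\frac{x_1+x_4-x_2-x_3}{\sqrt2}.
\end{equation}
The following is Theorem 3.1 of \cite{BEZ}, together with the characterization of the limit.

\begin{thm}\label{thm:main}
Equation \eqref{eq:pde} has exactly one viscosity solution $u$ of at most linear growth, and $u^\delta\to u$ uniformly on $\R^4$ as $\delta\downarrow0$. With $(a,b,c)=\ell(x^{(1)},\dots,x^{(4)})$,
\begin{equation}\label{eq:u}
\begin{split}
u(x)=x^{(4)}-\frac{\sqrt2}{4}\sinh(b+c)&+\frac{\sqrt2}{2}\arctan(e^{-a})\cosh a\cosh b\cosh c\\
&+\frac{\sqrt2}{2}\arctanh(e^{-a})\sinh a\sinh b\sinh c,
\end{split}
\end{equation}
where the last term is $0$ if $a=0$. The function $u$ is of class $C^2$, symmetric, and nondecreasing in each variable, and
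\begin{equation}\label{eq:translate}
u(x+\lambda\be)=u(x)+\lambda\qquad\text{for all }x\in\R^4,\ \lambda\in\R.
\end{equation}
If $J$ attains the maximum in \eqref{eq:pde}, then so does $J^c$. Finally,
\begin{equation}\label{eq:V0}
V^\delta(0)=\frac{\pi}{4\sqrt{2\delta}}+o\Big(\frac1{\sqrt\delta}\Big),
\end{equation}
and, as $x\to0$,
\begin{equation}\label{eq:expansion}
u(x)=\frac{\pi}{4\sqrt2}+\frac14\sum_ix_i+\frac{3\pi}{16\sqrt2}\Big(\sum_ix_i^2-\frac23\sum_{i<j}x_ix_j\Big)+o(|x|^2).
\end{equation}
\end{thm}

\subsection{Asymptotically optimal strategies}
By monotonicity and \eqref{eq:translate}, $\pa u(x)$ is a probability vector.

\begin{defn}
(i) If $x_{i_1}\le x_{i_2}\le x_{i_3}\le x_{i_4}$, with ties broken by index, let $\cJ_\cC(x)=\{i_2,i_4\}$.

(ii) The balanced comb strategy $\cJ^b_\cC$ of nature draws $\cJ_\cC(X_t)$ or its complement, each with probability $1/2$.

(iii) The strategy $\alpha^*$ of the player draws $i$ with probability $\pa_iu(\sqrt\delta X_t)$.
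\end{defn}

The rescaled payoffs that these strategies guarantee are
\[
\underline u^\delta(x)=\sqrt\delta\,\inf_\alpha\E^{\alpha,\cJ^b_\cC}_{x/\sqrt\delta}[\Phi(X_T)],
\qquad
\overline u^\delta(x)=\sqrt\delta\,\sup_\beta\E^{\alpha^*,\beta}_{x/\sqrt\delta}[\Phi(X_T)].
\]

\begin{thm}\label{thm:strategies}
As $\delta\downarrow0$, both $\underline u^\delta$ and $\overline u^\delta$ converge to $u$ uniformly on $\R^4$.
\end{thm}

\begin{remark}
Locally uniform convergence of $\underline u^\delta$ is Theorem 3.2 of \cite{BEZ}. Convergence of $\overline u^\delta$ is conjectured in the 2019 preprint version of that paper, and its finite horizon analogue is proved in \cite{BEZX}. Here one computation gives both.
\end{remark}

\section{Value for comb strategies}\label{s:comb}

In the rest of the paper, $u$ denotes the function defined by \eqref{eq:u}.

\subsection{The equation in the ordered sector}
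From \eqref{eq:abc},
\begin{equation}\label{eq:gaps}
b-c=\sqrt2(x_2-x_1),\qquad a-b=\sqrt2(x_3-x_2),\qquad b+c=\sqrt2(x_4-x_3).
\end{equation}
So $\ell$ maps the sector $\cW=\{x_1\le x_2\le x_3\le x_4\}$ onto the cone $\cK=\{a\ge b\ge|c|\}$. For $a>0$ put
\[
\theta(a)=2\arctan(e^{-a}),\qquad\eta(a)=2\arctanh(e^{-a}),\qquad P=\theta\cosh a,\qquad Q=\eta\sinh a,
\]
and, for all real $b$ and $c$,
\begin{equation}\label{eq:h}
h(a,b,c)=P(a)\cosh b\cosh c+Q(a)\sinh b\sinh c-\sinh(b+c).
\end{equation}
On $\cW$, the function $u$ coincides with
\[
U(x)=x_4+\tfrac{\sqrt2}{4}\,h(\ell(x)).
\]
Introduce the operators
\[
D_4=\pa_a+\pa_b+\pa_c,\quad D_3=\pa_a-\pa_b-\pa_c,\quad D_2=-\pa_a+\pa_b-\pa_c,\quad D_1=-\pa_a-\pa_b+\pa_c.
\]
By the chain rule, $\pa_kU=\one_{\{k=4\}}+\frac14D_kh$ and $\frac12e_J^\top\pa^2U\,e_J=\frac{\sqrt2}{4}A_Jh$, where
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.3}
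\begin{array}{c|ccccc}
J&\emptyset&\{3,4\}&\{2,4\}&\{1,4\}&\{k\},\ 1\le k\le4\\\hline
A_J&0&\pa_a^2&\pa_b^2&\pa_c^2&\frac14D_k^2
\end{array}
\end{equation}
Since $\ell(\be)=0$, we have $A_{J^c}=A_J$, so the table accounts for all sixteen sets. Inside $\cW$, equation \eqref{eq:pde} therefore reads $h=\max_JA_Jh$.

We record the derivatives that will be needed. From $\theta'=-1/\cosh a$ and $\eta'=-1/\sinh a$,
\begin{equation}\label{eq:PQ}
P'=\theta\sinh a-1,\quad Q'=\eta\cosh a-1,\quad P''=P-\tanh a,\quad Q''=Q-\coth a.
\end{equation}
Hence
\begin{align*}
h_a&=\theta\sinh a\cosh b\cosh c+\eta\cosh a\sinh b\sinh c-\cosh(b+c),\\
h_b&=\theta\cosh a\sinh b\cosh c+\eta\sinh a\cosh b\sinh c-\cosh(b+c),
\end{align*}
and $h_c$ is obtained from $h_b$ by exchanging $b$ and $c$. The addition formulas give
\begin{align}
h_a-h_b&=\sinh(a-b)\,(\theta\cosh c-\eta\sinh c),\label{eq:face1}\\
h_b-h_c&=(P-Q)\sinh(b-c),\label{eq:face2}\\
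h_b+h_c&=(P+Q)\sinh(b+c)-2\cosh(b+c).\label{eq:face3}
\end{align}

To describe $h$ for large $a$, let $z=e^{-a}$. Then $P=(1+z^2)\arctan(z)/z$ and $Q=(1-z^2)\arctanh(z)/z$ are power series in $z^2$ with constant term $1$. Therefore
\begin{equation}\label{eq:tail}
h-e^{-(b+c)}=(P-1)\cosh b\cosh c+(Q-1)\sinh b\sinh c,
\end{equation}
where $P-1$, $Q-1$ and each of their derivatives are $O(e^{-2a})$ as $a\to\infty$.

\begin{remark}
The formula \eqref{eq:h} can be found quickly, although the proof does not depend on this. Guess that $\{2,4\}$ and $\{1,4\}$ are both optimal, so that $h_{bb}=h_{cc}=h$. Then $h$ is a combination of $\cosh(b\pm c)$ and $\sinh(b\pm c)$ with coefficients depending on $a$. Symmetry of $u$ requires $h_b=h_c$ when $b=c$, and $h_b+h_c=-2$ when $b=-c$. This forces the form \eqref{eq:h} for some $P$ and $Q$. The remaining condition, $h_a=h_b$ when $a=b$, says that $(P/\cosh a)'=-1/\cosh a$ and $(Q/\sinh a)'=-1/\sinh a$. Boundedness fixes the two constants of integration.
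\end{remark}

\subsection{Comparison with the other controls}

\begin{prop}\label{prop:ineq}
At every point of $\cK$ with $a>0$,
\[
h=h_{bb}=h_{cc},\qquad h\ge h_{aa},\qquad h>0,\qquad 4h>D_k^2h\quad(k=1,2,3,4).
\]
\end{prop}

\begin{proof}
\emph{Step 1: pairs of experts.} The equalities $h=h_{bb}=h_{cc}$ are clear from \eqref{eq:h}. By \eqref{eq:PQ}, for all $a>0$ and all $b,c$,
\begin{equation}\label{eq:g}
\begin{split}
g:=h-h_{aa}&=\tanh a\cosh b\cosh c+\coth a\sinh b\sinh c-\sinh(b+c)\\
&=\frac{2\sinh(a-b)\sinh(a-c)}{\sinh2a}.
\end{split}
\end{equation}
This is nonnegative on $\cK$.

In the next two steps we use the following identity, which results from two integrations by parts. If $F$ is smooth on $(0,\infty)$ and $F,F',F''$ are $O(e^{-2t})$ as $t\to\infty$, then
\begin{equation}\label{eq:green}
F(a)=\int_a^\infty\sinh(t-a)\,\big(F''(t)-F(t)\big)\,dt.
\end{equation}

\emph{Step 2: no expert.} Fix $(a,b,c)\in\cK$. By \eqref{eq:tail}, we may take $F(t)=h(t,b,c)-e^{-(b+c)}$ in \eqref{eq:green}. For $t\ge a$, both $t-b$ and $t-c$ lie in $[0,2t]$, so
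\[
F''(t)-F(t)=e^{-(b+c)}-g(t,b,c)
=e^{-(b+c)}\Big(1-\frac{(1-e^{-2(t-b)})(1-e^{-2(t-c)})}{1-e^{-4t}}\Big)\ge0.
\]
Thus $h\ge e^{-(b+c)}>0$.

\emph{Step 3: the leader.} Let $L=4-D_4^2$. The operator $D_4$ annihilates $a-b$ and $a-c$, so it acts only on the denominator in \eqref{eq:g}. Since $(1/\sinh2a)''=4/\sinh2a+8/\sinh^32a$, and since $L$ commutes with $\pa_a$,
\[
(Lh)_{aa}-Lh=-Lg=\frac{16\sinh(a-b)\sinh(a-c)}{\sinh^32a}.
\]
Moreover $Le^{-(b+c)}=0$, so \eqref{eq:tail} shows that $F(t)=(Lh)(t,b,c)$ has the decay required in \eqref{eq:green}. We obtain
\begin{equation}\label{eq:key}
(4h-D_4^2h)(a,b,c)=16\int_a^\infty\frac{\sinh(t-a)\sinh(t-b)\sinh(t-c)}{\sinh^32t}\,dt
\end{equation}
for all $a>0$ and all $b,c$. The right side is positive whenever $a\ge\max(b,c)$.

\emph{Step 4: the second expert.} We have $h(a,b,c)=h(a,-b,-c)-2\sinh(b+c)$, and $4-D_3^2$ annihilates $\sinh(b+c)$. Hence
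\[
(4h-D_3^2h)(a,b,c)=(4h-D_4^2h)(a,-b,-c).
\]
This is positive by \eqref{eq:key}, because $a\ge\max(-b,-c)$ on $\cK$.

\emph{Step 5: the last two experts.} Since $D_3^2-D_2^2=-4\,\pa_c(\pa_a-\pa_b)$, differentiating \eqref{eq:face1} in $c$ gives the first of the identities
\begin{align*}
D_3^2h-D_2^2h&=4\sinh(a-b)\,(\eta\cosh c-\theta\sinh c),\\
D_3^2h-D_1^2h&=4\sinh(a-c)\,(\eta\cosh b-\theta\sinh b).
\end{align*}
The second follows from the symmetry of $h$ in $b$ and $c$. Both right sides are nonnegative on $\cK$, because $\eta>\theta>0$. The cases $k=1,2$ now follow from Step 4.
\end{proof}

\section{Regularity of $u$ and proof of the main theorems}\label{s:proof}

\begin{prop}\label{prop:reg}
The function $u$ is $C^2$ on $\R^4$, the difference $u-\Phi$ is bounded, and $\pa^2u$ is uniformly continuous.
\end{prop}

\begin{proof}
\emph{Step 1: the closed sector.} The function $h$ is smooth for $a>0$. Its only term that is singular at $a=0$ is $\rho=\eta(a)\sinh a\sinh b\sinh c$. For $0<a\le1$ we have $\eta=O(\log(2/a))$, $\eta'=O(a^{-1})$ and $\eta''=O(a^{-2})$. Since $|b|,|c|\le a$ on $\cK$, the derivatives of $\rho$ of order $j=0,1,2$ satisfy
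\begin{equation}\label{eq:rho}
\pa^j\rho=O\big(a^{3-j}\log(2/a)\big)\qquad\text{on }\cK\cap\{0<a\le1\}.
\end{equation}
So $h$ and its first and second derivatives extend continuously to $\cK$, and the same holds for $U$ on $\cW$. On $\cK\cap\{a\ge1\}$, each derivative of $h$ is bounded, by \eqref{eq:tail} and the inequalities $b+c\ge0$ and $\cosh b\cosh c\le e^{2a}$. As $\cK\cap\{a\le2\}$ is compact, $h$ is bounded on $\cK$ and its Hessian is uniformly continuous there.

\emph{Step 2: the faces.} We have
\[
\pa_2U-\pa_1U=\tfrac12(h_b-h_c),\qquad\pa_3U-\pa_2U=\tfrac12(h_a-h_b),\qquad\pa_4U-\pa_3U=1+\tfrac12(h_b+h_c).
\]
Let $n=e_{i+1}-e_i$. By \eqref{eq:gaps} and \eqref{eq:face1}--\eqref{eq:face3}, $n\cdot\pa U=0$ on the face $\cW\cap\{x_i=x_{i+1}\}$. Differentiating along the face gives $n^\top\pa^2U\,\tau=0$ for all $\tau\perp n$. Both relations hold on the relative interior of the face, and then on the closed face by continuity. They say that, at points of the face, $\pa U$ and $\pa^2U$ are invariant under the reflection in $n^\perp$, which is the transposition of $i$ and $i+1$.

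The permutations fixing a point of $\cW$ are generated by the adjacent transpositions fixing it. All of them therefore preserve $\pa U$ and $\pa^2U$ at that point.

\emph{Step 3: gluing.} Given $x\in\R^4$, choose a permutation matrix $\sigma$ with $\sigma x\in\cW$. By Step 2, the quantities $\sigma^\top\pa U(\sigma x)$ and $\sigma^\top\pa^2U(\sigma x)\sigma$ do not depend on the choice. They are thus continuous on $\R^4$. Off the six hyperplanes $\{x_i=x_j\}$ they equal $\pa u$ and $\pa^2u$.

Now let $f$ be any continuous function that is $C^1$ off these hyperplanes and whose gradient has a continuous extension $G$. Then
\[
f(y)-f(x)=\int_0^1G(x+s(y-x))\cdot(y-x)\,ds.
\]
Indeed, if $x$ lies on none of the hyperplanes, the segment meets them in finitely many points, and the general case follows by continuity. So $f$ is $C^1$. Applying this to $u$ and then to its partial derivatives shows that $u\in C^2(\R^4)$.

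Finally, every segment splits into at most seven pieces, each lying in a permuted copy of $\cW$. Step 1 therefore gives the uniform continuity of $\pa^2u$, as well as the bound on $u-\Phi$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Symmetry and \eqref{eq:translate} are immediate from \eqref{eq:u}. Differentiating \eqref{eq:translate} gives $\pa u\cdot\be=1$ and $\pa^2u\,\be=0$. Hence $e_J^\top\pa^2u\,e_J$ is unchanged when $J$ is replaced by $J^c$. By \eqref{eq:table} and Proposition \ref{prop:ineq},
\begin{equation}\label{eq:verif}
\tfrac12e_J^\top\pa^2u(x)\,e_J\le u(x)-\Phi(x)\quad\text{for all }J,\qquad\text{with equality for }J=\cJ_\cC(x),\ \cJ_\cC(x)^c.
\end{equation}
This holds first inside $\cW$, then on $\cW$ by continuity, and then on $\R^4$ by symmetry. So $u$ is a classical solution of \eqref{eq:pde}. It is therefore a viscosity solution, and it has linear growth.

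Uniqueness and monotonicity follow from a single comparison. Let $v$ be a viscosity solution of at most linear growth, let $y\in[0,\infty)^4$, and put $w=u(\cdot+y)$. For $\kappa>0$, the function $v-w-\kappa|x|^2$ attains its maximum at some point $x_0$. Using $|e_J|^2\le4$ and $\Phi(x_0)\le\Phi(x_0+y)$, we get
\[
v(x_0)\le\Phi(x_0)+\tfrac12\max_Je_J^\top\pa^2w(x_0)e_J+4\kappa\le w(x_0)+4\kappa.
\]
Thus $v\le w+\kappa(4+|x|^2)$ everywhere, and letting $\kappa\downarrow0$ gives $v\le u(\cdot+y)$. The choice $v=u$ proves monotonicity, and the choice $y=0$ proves $v\le u$. The same argument at a minimum of $v-u+\kappa|x|^2$ gives $v\ge u$.

For the expansion, \eqref{eq:PQ} yields $P(0)=P''(0)=\pi/2$ and $P'(0)=-1$. Together with \eqref{eq:rho}, this gives
\[
h=\frac\pi2-(a+b+c)+\frac\pi4(a^2+b^2+c^2)+o(a^2)\qquad\text{on }\cK.
\]
Let $m=\frac14\sum_ix_i$. Then $a+b+c=2\sqrt2\,(x^{(4)}-m)$ and $a^2+b^2+c^2=2\sum_i(x_i-m)^2$. Therefore
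\[
u(x)=\frac{\pi}{4\sqrt2}+m+\frac{\pi}{4\sqrt2}\sum_i(x_i-m)^2+o(|x|^2),
\]
which is \eqref{eq:expansion}.

It remains to show that $u^\delta\to u$ uniformly, which also gives \eqref{eq:V0}. This is contained in the estimate \eqref{eq:sandwich} below, whose proof uses only the properties of $u$ already established. \qed

\subsection{Proof of Theorem \ref{thm:strategies}}
Let $\omega$ be a nondecreasing modulus of continuity of $\pa^2u$ in operator norm, and let $M=\sup(u-\Phi)$. Taking $J=\emptyset$ in \eqref{eq:verif} shows that $u-\Phi\ge0$. Put $Y_t=\sqrt\delta X_t$ with $Y_0=x$, and let the play continue after $T$. By \eqref{eq:translate} and Taylor's formula,
\[
u(Y_{t+1})-u(Y_t)=\sqrt\delta\,\big(\pa u(Y_t)\cdot e_{J_t}-\one_{\{I_t\in J_t\}}\big)+\frac\delta2\,e_{J_t}^\top\pa^2u(Y_t)\,e_{J_t}+r_t,
\]
where $|r_t|\le\delta\gamma$ and $\gamma:=2\omega(2\sqrt\delta)$.

Suppose that the player uses $\alpha^*$. Given the past and $J_t$, the event $\{I_t\in J_t\}$ has probability $\pa u(Y_t)\cdot e_{J_t}$, so the first term has mean zero. By \eqref{eq:verif}, the second term is at most $\delta(u-\Phi)(Y_t)$. Multiply by $\Prob(T>t)=(1-\delta)^{t+1}$, take expectations, and sum over $t\ge0$. The sums converge absolutely because the increments are bounded, and we obtain
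\begin{equation}\label{eq:sum}
\E[u(Y_T)]-u(x)\le(1-\delta)\,\E[(u-\Phi)(Y_T)]+\gamma.
\end{equation}
Hence $\E[\Phi(Y_T)]\le u(x)+\gamma$, whatever nature does.

Suppose instead that nature uses $\cJ^b_\cC$. Given the past and $I_t$, each expert belongs to $J_t$ with probability $1/2$. Since $\pa u\cdot\be=1$, the first term again has mean zero. By \eqref{eq:verif}, the second term now equals $\delta(u-\Phi)(Y_t)$. So \eqref{eq:sum} holds with the inequality reversed and $-\gamma$ in place of $\gamma$. Hence $\E[\Phi(Y_T)]\ge u(x)-M\delta-\gamma$, whatever the player does.

Since $\Phi(Y_T)=\sqrt\delta\,\Phi(X_T)$, we have shown that
\begin{equation}\label{eq:sandwich}
u-M\delta-\gamma\le\underline u^\delta\le u^\delta\le\overline u^\delta\le u+\gamma\qquad\text{on }\R^4.
\end{equation}
As $\gamma\to0$ when $\delta\downarrow0$, both theorems are proved. \qed

\section{Concluding Remarks}

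The proof also identifies all the maximizers in \eqref{eq:pde}. By Proposition \ref{prop:ineq} and \eqref{eq:g}, and by \eqref{eq:expansion} when $a=0$, the maximizers at $x\in\cW$ are $\{2,4\}$, $\{1,4\}$ and their complements, joined by $\{3,4\}$ and $\{1,2\}$ exactly when $x_2=x_3$.

The argument is specific to four experts. It relies on two independent directions being optimal throughout the sector, which leaves only functions of the single variable $a$ to be determined. Up to complements, there is only one such direction for five experts, and it is not the comb. For six or more experts there is none \cite{CD,CD2}.

\end{document}
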